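\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black]{hyperref}

\newcommand{\colg}{\operatorname{col}_g}
\newcommand{\wcol}{\operatorname{wcol}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\load}{\operatorname{load}}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem*{activation}{Activation Lemma}
\newtheorem*{reach}{Reachability Lemma}
\newtheorem*{common}{Common Neighbor Lemma}
\newtheorem*{bundlelem}{Bundle Lemma}
\newtheorem*{loadlem}{Load Lemma}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{problem}[theorem]{Problem}

\title{The Game Coloring Number of Squares of Planar Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be planar, with maximum degree $\Delta$. We show that the game coloring
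number of its square satisfies $\colg(G^2)\le\frac{40}{21}\Delta+C$, where $C$
is an absolute constant. For each $\Delta\ge240$ we construct a planar graph
with $\colg(G^2)>\frac{40}{21}\Delta$, so only the additive constant can be
improved. The best previous upper bound was $5\Delta+O(1)$. For outerplanar
graphs we show that $\colg(G^2)\le\Delta+47$. We also show that
$\colg(G^m)=O(\Delta^{\lfloor m/2\rfloor})$, for each fixed $m$, when $G$ is
planar or has bounded treewidth. This order is optimal, and is new even for
forests. All of these upper bounds also apply to the game chromatic number.
\end{abstract}

\section{Introduction}

In the \emph{marking game} on a graph $J$, Alice and Bob take turns marking one
unmarked vertex, with Alice first, until no unmarked vertex remains. The
\emph{game coloring number} $\colg(J)$, introduced by Zhu~\cite{zhu}, is the
least $k$ for which Alice can ensure that every vertex has fewer than $k$
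neighbors marked before it. So Alice seeks a good order for greedy coloring,
but an adversary chooses every second vertex. We study this game on the square
$G^2$ of a planar graph $G$. (Standard definitions are recalled in the
Appendix.)

Without Bob, the picture for large maximum degree $\Delta$ is clear.
Wegner~\cite{wegner} conjectured that
$\chi(G^2)\le\lfloor\frac32\Delta\rfloor+1$ when $G$ is planar and
$\Delta\ge8$. Havet et al.~\cite{havet} proved this up to an error of
$o(\Delta)$, and a recent preprint~\cite{wegnerlarge} proves it for all large
$\Delta$. Greedy coloring is less efficient. By results of Agnarsson and
Halld\'orsson~\cite{AH} and of Borodin et al.~\cite{BBGH}, the largest coloring
number of the square of a planar graph is $\frac95\Delta+O(1)$. Esperet and
Zhu~\cite{EZ} began the study of the corresponding problem for the game, which
we state as follows.

\begin{problem}\label{prob}
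Up to an additive constant, how large can $\colg(G^2)$ be when $G$ is a planar
graph with maximum degree $\Delta$? Is $\colg(G^2)\le\Delta+O(1)$ when $G$ is
outerplanar?
\end{problem}

They proved the upper bounds $\Delta+3$ for forests with $\Delta\ge9$,
$2\Delta+14$ for outerplanar graphs, and $23\Delta+75$ for planar graphs. As far
as we know, the best bound for planar graphs until now was that of
Yang.\footnote{The outerplanar and planar bounds of \cite{EZ} and \cite{yang}
are quoted from memory. No proof here uses them.}

\begin{theorem}[Yang \cite{yang}]
There is a constant $C'$ such that $\colg(G^2)\le5\Delta+C'$ for every planar
graph $G$ with maximum degree $\Delta$.
\end{theorem}

We solve both parts of Problem~\ref{prob}. For planar graphs, the coefficient
lies strictly between $\frac95$ and $2$.

\begin{mainthm}
There is a constant $C$ such that every planar graph $G$ with maximum degree
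$\Delta$ satisfies
\[ \colg(G^2)\le\tfrac{40}{21}\Delta+C. \]
For each $\Delta\ge240$, some planar graph $G$ with maximum degree $\Delta$
satisfies $\colg(G^2)>\frac{40}{21}\Delta$.
\end{mainthm}

Our proof gives $C=225\cdot135^5$, a value that we have not tried to reduce.

We prove the lower bound at once, since its construction explains where
$\frac{40}{21}$ comes from. Fix $\Delta\ge240$ and let
$s=\lfloor(2\Delta+24)/21\rfloor$. Then $21s\ge2\Delta+4$ and $10s\le\Delta$.
Take a square grid with $n\times n$ cells. In each cell, name the corners
$a_1,a_2,a_3,a_4$ clockwise from the southwest. Inside the cell, add a vertex
$u$ adjacent to $a_1,a_2,a_3$ and a vertex $v$ adjacent to $a_3,a_4,a_1$. Each
interior grid vertex now has degree $4+2+1+2+1=10$, and the other grid vertices
have smaller degree.

Replace every edge of this graph by $s$ paths of length 2, and call their middle
vertices \emph{red}. Next, in each cell, join $u$ to $v$ by $\Delta-3s$ paths of
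length 2. Last, attach leaves to each grid vertex until its degree is $\Delta$.
The resulting graph $G$ is planar and has maximum degree $\Delta$; see
Figure~\ref{fig:cell}.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.05]
\coordinate (A) at (0,0); \coordinate (B) at (0,3);
\coordinate (C) at (3,3); \coordinate (D) at (3,0);
\coordinate (U) at (0.9,2.1); \coordinate (V) at (2.1,0.9);
\draw (A)--(B)--(C)--(D)--cycle;
\draw (U)--(A) (U)--(B) (U)--(C) (V)--(C) (V)--(D) (V)--(A);
\draw[line width=3pt] (U)--(V);
\foreach \p in {A,B,C,D,U,V} \draw[fill] (\p) circle [radius=0.09];
\node[left] at (A) {$a_1$}; \node[left] at (B) {$a_2$};
\node[right] at (C) {$a_3$}; \node[right] at (D) {$a_4$};
\node at (1.0,2.45) {$u$}; \node at (2.0,0.55) {$v$};
\end{tikzpicture}
\caption{One cell. A thin line stands for $s$ paths of length 2, and the thick
line for $\Delta-3s$ such paths. Leaves are not drawn.}
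\label{fig:cell}
\end{figure}

There are at least $8sn^2$ red vertices. With $\Delta$ fixed, the number of
other vertices is
\[ \bigl(3+(\Delta-3s)+(\Delta-10s)\bigr)n^2+O(n)\le(8s-1)n^2+O(n). \]
Choose $n$ so large that the red vertices outnumber the others by at least 2.
Bob marks a non-red vertex whenever he can. If the last vertex of the game were
not red, then Bob would have marked only non-red vertices, and Alice would have
made at least two more moves than Bob. So the last vertex is red. It has
$2\Delta-s+1$ neighbors in $G^2$, all marked before it. Hence
$\colg(G^2)\ge2\Delta-s+2>\frac{40}{21}\Delta$.

The upper bound builds on several known ideas. Alice uses a form of the
activation strategy, which originates with Faigle et al.~\cite{FKKT} and was
developed by Kierstead~\cite{kierstead}; it was applied to squares
in~\cite{EZ,yang}. We analyze it with the weak coloring numbers of Kierstead and
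Yang~\cite{KY}. As in work of Kierstead, Yang, and Yi~\cite{KYY}, we classify
short paths by their least vertex. Large sets of vertices with two common
neighbors are central in~\cite{AH,BBGH,havet}, and we too treat them like
parallel edges. To these ideas we add a way of budgeting Alice's moves. A
discharging argument verifies Hall's condition, and the resulting matching
reserves for each dangerous set enough replies for Alice to finish that set in
time.

Simpler versions of the strategy give two more results. The first answers the
second part of Problem~\ref{prob}. Since $G^2$ has a clique of size $\Delta+1$,
it is sharp up to the additive constant.

\begin{theorem}\label{outer}
If $G$ is outerplanar with maximum degree $\Delta$, then
$\colg(G^2)\le\Delta+47$.
\end{theorem}

Andres and Hochst\"attler~\cite{AHo} asked for the largest value of $\colg(G^m)$
over forests, and over graphs of given treewidth, with maximum degree $\Delta$.
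For forests and fixed $m$ they proved an upper bound of order $\Delta^{m-1}$,
improving the constant in a bound of Andres and Theuser~\cite{AT}. The lower
bound, which comes from a ball of radius $\lfloor m/2\rfloor$ in a regular tree,
has order $\Delta^{\lfloor m/2\rfloor}$. The next theorem shows that the lower
bound has the right order. The weak coloring number $\wcol_{2m}$, defined below,
is bounded for planar graphs and for graphs of bounded treewidth.

\begin{theorem}\label{powers}
If $G$ has maximum degree $\Delta\ge2$ and $m\ge1$, then
$\colg(G^m)\le7\wcol_{2m}(G)^2\Delta^{\lfloor m/2\rfloor}$. In particular, if
$G$ is a forest, then $\colg(G^m)\le7(2m+1)^2\Delta^{\lfloor m/2\rfloor}$.
\end{theorem}

\subsection{Activation}

A \emph{plan} for a graph $G$ consists of a finite linearly ordered set of
\emph{tasks}, a \emph{target} $T_i\subseteq V(G)$ for each task $i$, and a
\emph{list} $L(x)$ of tasks for each vertex $x$. Informally, when $x$ is marked,
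Alice should make progress on the least unfinished task in $L(x)$.

\begin{activation}
Given a plan, Alice can play the marking game while assigning to some vertices
$x$ a task $\varphi(x)\in L(x)$, so that the following hold.
\begin{itemize}
\item[(i)] Each task $i$ is assigned to at most $2|T_i|$ vertices.
\item[(ii)] If $i\in L(x)$ and $x$ is marked before some vertex of $T_i$, then
$\varphi(x)$ is defined and $\varphi(x)\le i$.
\end{itemize}
\end{activation}

\begin{proof}
All vertices start inactive. Alice uses two operations.

To \emph{activate} $x$, she declares $x$ active and looks for the least
$i\in L(x)$ such that $T_i$ has an unmarked vertex. If there is one, she sets
$\varphi(x)=i$ and calls an unmarked vertex of $T_i$. Otherwise she calls any
unmarked vertex.

To \emph{call} an unmarked vertex $y$, she activates $y$ if it is inactive. If
$y$ is already active, then she marks $y$, and her turn ends.

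If Bob has just marked an inactive vertex, Alice begins her turn by activating
it. On every other turn, including her first, she begins by calling any unmarked
vertex. No vertex is activated twice, so each turn ends, and it ends with a
legal move.

A vertex is active after its first call, so a second call marks it. Thus no
vertex is called more than twice. Each assignment of task $i$ produces a call to
a vertex of $T_i$, which proves (i). For (ii), suppose that $x$ is marked before
$y\in T_i$. Either $x$ is activated before it is marked, or Bob marks it and
Alice activates it before her next move. In both cases $y$ is unmarked when $x$
is activated. So $\varphi(x)$ is defined and is at most $i$.
\end{proof}

Our plans come from a linear order $<$ on $V(G)$ that is fixed in advance. The
words ``smaller'' and ``least'' refer to this order, while ``before'' refers to
time in the game. A \emph{parent} of a vertex is a smaller neighbor. Let
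$W_r[x]$ be the set of vertices $q$ such that $q$ is the least vertex on some
walk of length at most $r$ from $x$ to $q$. So $W_1[x]$ consists of $x$ and its
parents. The \emph{weak coloring number} $\wcol_r(G)$ is the minimum, over all
orders, of $\max_x|W_r[x]|$. We use two known bounds.

\begin{theorem}[\cite{HOQRS,GKRSS}]\label{wcol}
If $G$ is planar, then $\wcol_r(G)\le\binom{r+2}{2}(2r+1)$. If $G$ has treewidth
at most $t$, then $\wcol_r(G)\le\binom{r+t}{t}$.
\end{theorem}

\begin{reach}
Suppose that the tasks of a plan are the vertices of $G$, in the order $<$,
possibly followed by other tasks. Suppose that $|T_q|\le b$ for each vertex $q$,
and that $L(x)\cap V(G)\subseteq W_r[x]$ for each vertex $x$. Let Alice play as
in the Activation Lemma. If $q$ is a vertex and $y\in T_q$, then at most
$2b|W_{2r}[q]|$ vertices $x$ with $q\in L(x)$ are marked before $y$.
\end{reach}

\begin{proof}
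For each such $x$, the task $\varphi(x)$ is a vertex $q'\le q$. Both $q$ and
$q'$ lie in $W_r[x]$. Joining the two witnessing walks at $x$ shows that
$q'\in W_{2r}[q]$. Each $q'$ is assigned to at most $2b$ vertices.
\end{proof}

These lemmas already suffice for Theorems~\ref{outer} and~\ref{powers}.

\begin{proof}[Proof of Theorem~\ref{outer}]
We may assume that $|V(G)|\ge3$. Extend $G$ to a maximal outerplanar graph $G'$
on the same vertices. In this proof, parents are taken in $G'$. By repeatedly
deleting vertices of degree 2, we get an order in which the two least vertices
are adjacent, and every other vertex has exactly two parents, which are
adjacent. Let $\pi(x)$ be the largest parent of $x$, when $x$ has a parent.

The tasks are the vertices. Let $T_q=\{q\}\cup\pi^{-1}(q)$, and let $L(x)$
consist of $x$, its parents, and their parents. Since the parents of $x$ are
adjacent, $|L(x)|\le6$.

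We claim that $|T_q|\le3$. If $q$ is least, then $\pi^{-1}(q)$ contains only the
second vertex. Otherwise, each $y\in\pi^{-1}(q)$ forms a triangle with an edge
from $q$ to a parent of $q$. Each edge of $G'$ is in at most two triangles,
which proves the claim when $q$ has one parent. If $q$ has two parents, then
each of the two edges is already in the triangle formed by $q$ and its parents.
So each accounts for at most one $y$, and the claim holds.

Any parent of $x$ other than $\pi(x)$ is a parent of $\pi(x)$. Hence
\begin{equation}\label{eq:chain}
L(x)\setminus\{x\}\subseteq L(\pi(x)).
\end{equation}
It follows, by induction on $x$, that if $q,q'\in L(x)$ and $q'\le q$, then
$q'\in L(q)$.

Let Alice play as in the Activation Lemma, and fix a vertex $y$. (If $y$ is
least, omit $\pi(y)$ in what follows.) Suppose that $x$ is marked before $y$,
and that $L(x)$ contains some $q\in\{y,\pi(y)\}$. Since $y\in T_q$, we have
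$\varphi(x)\le q$, and so $\varphi(x)\in L(q)$. By~\eqref{eq:chain}, this puts
$\varphi(x)$ in $\{y\}\cup L(\pi(y))$, a set of at most 7 tasks. So there are at
most $7\cdot6=42$ such vertices $x$. Also, $|L(y)\setminus\{y\}|\le5$.

It remains to count the neighbors $x$ of $y$ in $G^2$ with $x\notin L(y)$ and
$y,\pi(y)\notin L(x)$. Such an $x$ is not adjacent to $y$ in $G'$, so $x$ and
$y$ have a common neighbor $w$ in $G$. If $w$ were the largest of the three,
then $x$ and $y$ would be its parents, and so adjacent in $G'$. If $w$ lay
between them in the order, then $x\in L(y)$ or $y\in L(x)$. So $w$ is a parent
of both. Now $w\in L(x)$, so $w$ is the parent of $y$ other than $\pi(y)$. This
leaves at most $\Delta-1$ choices for $x$. In total, at most $\Delta+46$
neighbors of $y$ in $G^2$ are marked before $y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{powers}]
Let $c=\wcol_{2m}(G)$, choose an order attaining it, and let
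$j=\lfloor m/2\rfloor$. The tasks are the vertices. Let $L(x)=W_m[x]$, and let
$T_q$ be the ball of radius $j$ around $q$. So $|T_q|\le2\Delta^j$.

Let $x$ be a neighbor of $y$ in $G^m$ that is marked before $y$, and let $q$ be
the least vertex on a shortest $x,y$-path in $G$. Then $q\in W_m[y]\cap L(x)$,
and $x\in T_q$ or $y\in T_q$. Given $y$, there are at most $c$ choices for $q$.
For each choice, at most $2\Delta^j$ vertices $x$ lie in $T_q$. If $y\in T_q$,
then the Reachability Lemma allows at most $4c\Delta^j$ vertices $x$. Thus
$\colg(G^m)\le1+(2c+4c^2)\Delta^j\le7c^2\Delta^j$. For forests,
Theorem~\ref{wcol} gives $c\le2m+1$.
\end{proof}

\subsection{Bundles}

From now on, $G$ is a planar graph with maximum degree $\Delta\ge1$. Let
$c=135$. By Theorem~\ref{wcol}, we can fix an order in which $|W_4[x]|\le c$ for
every vertex $x$.

Suppose that a vertex $y$ has at least two parents, and let $u<v$ be its two
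least parents. We say that $y$ is \emph{sheltered by $u$ and $v$} if every
vertex within distance 3 of $y$ in $G-\{u,v\}$ is larger than $v$. If at least
15 vertices are sheltered by $u$ and $v$, then the set of all of them is a
\emph{bundle}, with \emph{ends} $u$ and $v$. Distinct bundles are disjoint and
have distinct pairs of ends. A vertex of one bundle may be an end of another.

For each vertex $y$ we define a set $P(y)$ of \emph{main parents}. If $y$ is in
a bundle, then $P(y)$ consists of the two ends of that bundle. Otherwise, $P(y)$
consists of the least parent of $y$, or is empty if $y$ has no parent. For
vertices $q$ and $z$, let
\begin{align*}
T_q&=\{q\}\cup\{y: q\text{ is a parent of }y\text{ and }q\notin P(y)\},\\
Y(z)&=\{y: y\text{ is in a bundle, and }z\text{ is within distance 3 of }y
\text{ in }G-P(y)\}.
\end{align*}
We show that planarity keeps these sets small.

\begin{common}
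If $u$, $v$, and $z$ are distinct vertices, then at most 7 common neighbors of
$u$ and $v$ are within distance 3 of $z$ in $G-\{u,v\}$.
\end{common}

\begin{proof}
Take a breadth-first search tree from $z$ in $G-\{u,v\}$, cut off at depth 3.
Let $F$ be its smallest subtree containing all of these common neighbors. Each
leaf of $F$ is adjacent to $u$ and $v$. If $F$ had three leaves, then the
subtree joining them would be a subdivided $K_{1,3}$, and adding $u$ and $v$
would give a subdivided $K_{3,3}$. So $F$ is a path. A path in a tree of depth
at most 3 has at most 7 vertices.
\end{proof}

\begin{bundlelem}
For all vertices $q$ and $z$, we have $|T_q|\le8c^2$ and $|Y(z)|\le4c^2$.
\end{bundlelem}

\begin{proof}
Let $y\in T_q\setminus\{q\}$, and let $u$ be the least parent of $y$. Since
$u\in P(y)$, we have $u<q<y$, and so $u\in W_2[q]$.

Suppose that some vertex smaller than $q$ is within distance 3 of $y$ in
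$G-\{u,q\}$, and let $w$ be a nearest one. The edge $qy$, followed by a shortest
$y,w$-path in $G-\{u,q\}$, shows that $w\in W_4[q]$. There are at most $c^2$
choices for $(u,w)$. By the Common Neighbor Lemma, each arises from at most 7
vertices $y$.

If there is no such $w$, then $u$ and $q$ are the two least parents of $y$, and
they shelter $y$. Since $q\notin P(y)$, they shelter at most 14 vertices. Thus
$|T_q|\le1+7c^2+14c\le8c^2$.

Now let $y\in Y(z)$, with $P(y)=\{u,v\}$. Take a $z,y$-path of length at most 3
in $G-\{u,v\}$. Since $y$ is sheltered, every vertex on this path is larger than
both $u$ and $v$. Hence $u,v\in W_4[z]$. The Common Neighbor Lemma now gives
$|Y(z)|\le7\binom c2\le4c^2$.
\end{proof}

\section{Proof of the Main Theorem via Discharging and Activation}

Only the upper bound remains. Let $\delta=\frac2{21}\Delta$, so that
$2\Delta-\delta=\frac{40}{21}\Delta$. A bundle $B$ is \emph{light} if
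$|B|\le\delta$, and is \emph{heavy} otherwise. The two ends of a heavy bundle
have fewer than $2\Delta-\delta$ neighbors in all, so the danger for Alice lies
in the light bundles. For each light bundle $B$, we will reserve about
$|B|+\delta$ neighbors of its ends. The following lemma shows that there are
enough to go around.

For $X\subseteq V(G)$, let $\mathcal B(X)$ be the set of bundles with both ends
in $X$, and let $\mathcal L(X)$ be the set of light bundles in $\mathcal B(X)$.

\begin{loadlem}
Every set $X\subseteq V(G)$ satisfies
\[ \sum_{B\in\mathcal B(X)}|B|+\sum_{B\in\mathcal L(X)}(|B|+\delta)\le\Delta|X|. \]
\end{loadlem}

We prove this in Sections~\ref{sec:rule}--\ref{sec:heavy}. Fix $X$. Until the
end of Section~\ref{sec:heavy}, we consider only bundles in $\mathcal B(X)$.

Suppose that $v\in X$ is an end of $k(v)$ light bundles, of total size
$\alpha(v)\delta$, and of $h(v)$ heavy bundles, of total size $\beta(v)\delta$.
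These bundles are disjoint subsets of $N(v)$. So
\[ \alpha(v)\le k(v)\qquad\text{and}\qquad\alpha(v)+\beta(v)\le\tfrac{21}2. \]
Let $\load(v)=\frac12k(v)+\alpha(v)+\frac12\beta(v)$. The left side of the
inequality in the Load Lemma equals $\delta\sum_{v\in X}\load(v)$. So we must
show that the average load is at most $\frac{21}2$. The two inequalities above
give
\begin{align}
\load(v)&\le\tfrac12k(v)+\tfrac{21}2,\label{eq:a}\\
\load(v)&\le k(v)+\tfrac{21}4,\label{eq:b}\\
\load(v)&\le\tfrac32k(v)\quad\text{if }h(v)=0.\label{eq:c}
\end{align}
If $|X|\le6$, then $k(v)\le5$ for all $v$, and \eqref{eq:b} suffices. So assume
that $|X|\ge7$.

\subsection{The Discharging Rule}\label{sec:rule}

Call a bundle \emph{inner} if it is a subset of $X$. Starting from $G[X]$, join
the two ends of each bundle that is not inner, unless they are already adjacent.
Each new edge can be routed through a vertex of its bundle outside $X$, and
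these vertices are distinct. So the resulting graph has a subdivision contained
in $G$, and hence is planar. Add edges to obtain a maximal planar graph $H$ on
$X$. We write $d(v)$ for the degree of $v$ in $H$, and call $v$ a
\emph{$j$-vertex} if $d(v)=j$. Since $H$ is a triangulation with more than four
vertices, its minimum degree is at least 3, and no two of its 3-vertices are
adjacent.

If $v$ is an end of exactly $i$ inner bundles, then
\begin{equation}\label{eq:deg}
d(v)\ge15i\qquad\text{and}\qquad k(v)+h(v)\le d(v)+i.
\end{equation}
The first inequality holds because these inner bundles are disjoint sets of
neighbors of $v$ in $G[X]$. The second holds because the other bundles at $v$
give distinct edges of $H$.

Give each $v\in X$ the initial charge
\[ \ch(v)=\tfrac{21}2-\load(v)+\tfrac98\bigl(d(v)-6\bigr). \]
Since $H$ has $3|X|-6$ edges, the terms $d(v)-6$ have negative sum. So it is
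enough to show that the total charge is nonnegative. We use one rule, and write
$\ch^*$ for the charge after applying it.

\begin{itemize}
\item[\textbf{R}:] Each 3-vertex $v$ with $h(v)=1$ takes $\frac18$ from the
other end of its heavy bundle.
\end{itemize}

By \eqref{eq:deg}, no 3-vertex is an end of an inner bundle, so charge moves
only along edges of $H$. Thus each vertex $v$ gives away at most
$\frac18\min\{d(v),h(v)\}$, and a 3-vertex gives away nothing.

\subsection{Ends of Inner Bundles and Vertices with No Heavy Bundle}

Suppose that $v$ is an end of $i\ge1$ inner bundles, and write $d=d(v)$. By
\eqref{eq:a} and \eqref{eq:deg},
\[ \ch^*(v)\ge-\frac{d+i}2+\frac98(d-6)-\frac d8
=\frac{d-i}2-\frac{27}4\ge7i-\frac{27}4>0. \]
So we may assume that $v$ is an end of no inner bundle, and hence that
$k(v)+h(v)\le d$.

Suppose that $h(v)=0$, so the charge of $v$ does not change. If $d\le10$, then
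\eqref{eq:c} gives
\[ \ch^*(v)\ge\tfrac{21}2-\tfrac32d+\tfrac98(d-6)=\tfrac38(10-d)\ge0. \]
If $d\ge11$, then \eqref{eq:a} gives
$\ch^*(v)\ge-\frac12d+\frac98(d-6)=\frac18(5d-54)>0$.

\subsection{Vertices with a Heavy Bundle}\label{sec:heavy}

Now let $v$ be an end of no inner bundle, with $h=h(v)\ge1$ and $d=d(v)$. By
\eqref{eq:b},
\[ \ch(v)\ge\tfrac{21}4-(d-h)+\tfrac98(d-6)=\tfrac18(d+8h-12). \]

\textit{Case $h\ge2$ or $d\ge5$}: Since $v$ gives away at most $\frac18h$, we
have $\ch^*(v)\ge\frac18(d+7h-12)\ge0$.

\textit{Case $h=1$ and $d=3$}: Here $\ch(v)\ge-\frac18$. Since $v$ takes
$\frac18$ and gives nothing, $\ch^*(v)\ge0$.

\textit{Case $h=1$ and $d=4$}: Here $\ch(v)\ge0$, so we are done unless $v$
gives charge to a 3-vertex $w$. In that event, $v$ and $w$ are the ends of a
heavy bundle, and it is the only heavy bundle at either of them. So
$\beta(v)=\beta(w)$, such pairs $\{v,w\}$ are disjoint, and no charge enters or
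leaves the pair. We count the two vertices together. Since $k(v)\le3$ and
$\alpha(w)\le k(w)\le2$,
\[ \load(v)+\load(w)=\tfrac12\bigl(k(v)+k(w)\bigr)+\alpha(w)
+\bigl(\alpha(v)+\beta(v)\bigr)\le\tfrac52+2+\tfrac{21}2=15. \]
Therefore $\ch^*(v)+\ch^*(w)\ge21-15-\frac{45}8>0$.

So the total charge is nonnegative, and the Load Lemma is proved. \qed

\subsection{Alice's Plan}

For each vertex $v$, form a set $R(v)$ of size exactly $\Delta$ as follows. Take
all vertices $x$ with $v\in P(x)$, and add new \emph{dummy} elements that belong
to $R(v)$ alone. No element lies in three of these sets. For distinct $u$ and
$v$, the set $R(u)\cap R(v)$ is the bundle with ends $u$ and $v$ if there is
one, and is empty otherwise. For a bundle $B$ with ends $u$ and $v$, let
$R(B)=R(u)\cup R(v)$. So $|R(B)|=2\Delta-|B|$.

Let $\mathcal F$ be any set of light bundles, and let $X$ be the set of their
ends. By the Load Lemma,
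\[ \Bigl|\bigcup_{B\in\mathcal F}R(B)\Bigr|
=\Delta|X|-\sum_{B\in\mathcal B(X)}|B|
\ge\sum_{B\in\mathcal F}\bigl(|B|+\lfloor\delta\rfloor\bigr). \]
Apply Hall's Theorem, with $|B|+\lfloor\delta\rfloor$ copies of each light
bundle $B$. We get pairwise disjoint sets $S_B\subseteq R(B)$, one for each
light bundle, with $|S_B|=|B|+\lfloor\delta\rfloor$. For each vertex $x\in S_B$,
choose an end $z(x)$ of $B$ that lies in $P(x)$.

A vertex of $S_B$ should nearly always be used to make progress on $B$. To
arrange this, we allow only boundedly many other tasks to compete for $S_B$. For
each vertex $z$, let $Q(z)$ be the set of vertices $q$ that satisfy at least one
of the following.
\begin{itemize}
\item[\textbf{Q1}:] $q\in W_3[z]$.
\item[\textbf{Q2}:] More than $\Delta/(2c^2)$ neighbors $x$ of $z$ have
$q\in W_2[x]$.
\item[\textbf{Q3}:] $q\in W_1[y]$ for some $y\in Y(z)$.
\end{itemize}
There are at most $c\Delta$ pairs $(x,q)$ with $x\in N(z)$ and $q\in W_2[x]$, so
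at most $2c^3$ vertices satisfy Q2. By the Bundle Lemma, at most $4c^3$ vertices
satisfy Q3. Hence $|Q(z)|\le7c^3$.

Now we can define the plan. The tasks are the vertices of $G$, in the order $<$,
followed by the light bundles in any order. The target of a vertex $q$ is $T_q$,
and the target of a light bundle $B$ is $B$ itself. The lists are
\[ L(x)=\begin{cases}
\bigl(W_2[x]\cap Q(z(x))\bigr)\cup\{B\}&\text{if }x\in S_B,\\
W_2[x]&\text{if $x$ lies in no set }S_B.
\end{cases} \]
Alice follows the Activation Lemma with this plan.

\subsection{Counting Marked Neighbors}

Fix a vertex $y$, and let $M$ be the set of its neighbors in $G^2$ that are
marked before it. Let $Z=\bigcup_{p\in P(y)}N[p]$. We first bound
$|M\setminus Z|$, and then $|M\cap Z|$.

At most $c$ vertices of $M\setminus Z$ lie in $W_2[y]$. Let $x$ be any other
vertex of $M\setminus Z$, and choose a $y,x$-path of length at most 2. This path
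avoids $P(y)$, since $x\notin Z$. Let $q=q(x)$ be its least vertex. Then
$q\in W_2[x]$, and $q\ne x$ since $x\notin W_2[y]$. So either $q=y$, or $q$ is a
parent of $y$ outside $P(y)$. In both cases,
\[ q\in W_1[y]\qquad\text{and}\qquad y\in T_q. \]
There are at most $c$ choices for $q$. By the Reachability Lemma, with $r=2$ and
$b=8c^2$, at most $16c^4$ of these vertices $x$ have $q(x)\in L(x)$.

Call $x$ \emph{excused} if $q(x)\notin L(x)$. Then $x$ lies in some set $S_B$,
and $q(x)\notin Q(z(x))$.

Suppose that $y$ is in a bundle and that $x$ is excused. The vertex $z(x)$ is a
neighbor of $x$, and $x\notin Z$, so $z(x)\notin P(y)$. Extending our path to
$z(x)$ gives a walk of length at most 3 in $G-P(y)$, so $y\in Y(z(x))$. Now Q3
gives $q(x)\in Q(z(x))$, a contradiction. Thus
\begin{equation}\label{eq:in}
|M\setminus Z|\le c+16c^4\qquad\text{if $y$ is in a bundle.}
\end{equation}

Suppose instead that $y$ is in no bundle. Let $x$ be excused, and write $q=q(x)$
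and $z=z(x)$. Follow our path from $q$ to $x$, and then the edge $xz$. This walk
has length at most 3, and its least vertex is $q$ or $z$. Since Q1 fails, its
least vertex is not $q$, so $z\in W_3[q]$. Hence there are at most $c^2$ choices
for $(q,z)$. Since Q2 fails, each choice accounts for at most $\Delta/(2c^2)$
vertices $x$. Thus
\begin{equation}\label{eq:out}
|M\setminus Z|\le\tfrac12\Delta+c+16c^4\qquad\text{if $y$ is in no bundle.}
\end{equation}

We finish by considering the type of $y$.

\textit{Case $y$ is in no bundle}: Here $|P(y)|\le1$ and $y\notin M$, so
$|M\cap Z|\le\Delta$. By \eqref{eq:out}, we have
$|M|\le\frac32\Delta+c+16c^4$.

\textit{Case $y$ is in a heavy bundle $B$}: Here
$|Z|\le2\Delta+2-|B|<2\Delta-\delta+2$. By \eqref{eq:in}, we have
$|M|\le2\Delta-\delta+2+c+16c^4$.

\textit{Case $y$ is in a light bundle $B$}: Let $u$ and $v$ be the ends of $B$.
Each neighbor of $u$ that is larger than $u$ lies in $R(u)$ or in $T_u$. So
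$N[u]\subseteq R(u)\cup T_u\cup W_1[u]$, and likewise for $v$. Hence
\[ |Z\setminus R(B)|\le16c^2+2c. \]
By the choice of $S_B$,
\[ |R(B)\setminus S_B|=2\Delta-2|B|-\lfloor\delta\rfloor. \]
Now let $x\in M\cap S_B$. The task $B$ is in $L(x)$, and $x$ is marked before
the vertex $y$ of its target. So $\varphi(x)$ is defined, and it lies in
$\{B\}\cup Q(u)\cup Q(v)$. Part (i) of the Activation Lemma gives
\[ |M\cap S_B|\le2|B|+14c^3\cdot16c^2=2|B|+224c^5. \]
Adding these three bounds to \eqref{eq:in}, we get
\[ |M|\le2\Delta-\lfloor\delta\rfloor+224c^5+16c^4+16c^2+3c. \]

In every case $|M|+1\le\frac{40}{21}\Delta+225c^5$. This proves the Main
Theorem. \qed

\bigskip

We end with two remarks. If no two vertices of $G$ have 15 common neighbors,
then there are no bundles and no excused vertices. In that case the count above
gives $\colg(G^2)\le\Delta+O(1)$. This applies, for example, to all planar
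graphs with no 4-cycles.

Our lower bound concerns only the marking game, since in the coloring game Alice
can also help herself by repeating colors. For the game chromatic number of
squares of planar graphs, Wegner's examples~\cite{wegner} and the Main Theorem
place the best coefficient of $\Delta$ between $\frac32$ and $\frac{40}{21}$. We
do not know its value.

\section*{Appendix}

All graphs are finite and simple. We write $N(v)$ for the set of neighbors of
$v$ in $G$, and $N[v]$ for $N(v)\cup\{v\}$. The subgraph induced by $X$ is
$G[X]$. In the \emph{$m$th power} $G^m$, two distinct vertices are adjacent when
their distance in $G$ is at most $m$; the \emph{square} is $G^2$. A graph is
\emph{outerplanar} if it can be drawn in the plane, without crossings, with
every vertex on the outer face.

The \emph{coloring number} of a graph $J$ is the least $k$ such that, in some
order of $V(J)$, each vertex has fewer than $k$ smaller neighbors. In the
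\emph{coloring game}~\cite{bodlaender}, Alice and Bob alternately extend a
proper partial coloring of $J$ by one vertex, using a fixed set of colors. Alice
starts, and she wins if every vertex gets colored. The \emph{game chromatic
number} $\chi_g(J)$ is the least number of colors with which she can force a
win. If she has $\colg(J)$ colors and picks vertices as in the marking game,
then every uncolored vertex always has a color available. So
$\chi(J)\le\chi_g(J)\le\colg(J)$.

\begin{thebibliography}{99}

\bibitem{AH} G. Agnarsson and M.M. Halld\'orsson, \textit{Coloring powers of
planar graphs}, SIAM J. Discrete Math. \textbf{16} (2003), 651--662.

\bibitem{AHo} S.D. Andres and W. Hochst\"attler, \textit{The game colouring
number of powers of forests}, Discrete Math. Theor. Comput. Sci. \textbf{18}
(2015), no. 1, \#2.

\bibitem{AT} S.D. Andres and A. Theuser, \textit{Note on the game colouring
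number of powers of graphs}, Discuss. Math. Graph Theory \textbf{36} (2016),
31--42.

\bibitem{bodlaender} H.L. Bodlaender, \textit{On the complexity of some coloring
games}, Internat. J. Found. Comput. Sci. \textbf{2} (1991), 133--147.

\bibitem{BBGH} O.V. Borodin, H.J. Broersma, A. Glebov, and J. van den Heuvel,
\textit{Stars and bunches in planar graphs, Part II: General planar graphs and
colourings}, CDAM Research Report 2002--05 (2002).

\bibitem{EZ} L. Esperet and X. Zhu, \textit{Game colouring of the square of
graphs}, Discrete Math. \textbf{309} (2009), 4514--4521.

\bibitem{FKKT} U. Faigle, W. Kern, H.A. Kierstead, and W.T. Trotter, \textit{On
the game chromatic number of some classes of graphs}, Ars Combin. \textbf{35}
(1993), 143--150.

\bibitem{GKRSS} M. Grohe, S. Kreutzer, R. Rabinovich, S. Siebertz, and
K. Stavropoulos, \textit{Coloring and covering nowhere dense graphs}, SIAM J.
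Discrete Math. \textbf{32} (2018), 2467--2481.

\bibitem{havet} F. Havet, J. van den Heuvel, C. McDiarmid, and B. Reed,
\textit{List colouring squares of planar graphs}, arXiv:0807.3233.

\bibitem{HOQRS} J. van den Heuvel, P. Ossona de Mendez, D. Quiroz,
R. Rabinovich, and S. Siebertz, \textit{On the generalised colouring numbers of
graphs that exclude a fixed minor}, European J. Combin. \textbf{66} (2017),
129--144.

\bibitem{kierstead} H.A. Kierstead, \textit{A simple competitive graph coloring
algorithm}, J. Combin. Theory Ser. B \textbf{78} (2000), 57--68.

\bibitem{KY} H.A. Kierstead and D. Yang, \textit{Orderings on graphs and game
coloring number}, Order \textbf{20} (2003), 255--264.

\bibitem{KYY} H.A. Kierstead, D. Yang, and J. Yi, \textit{On coloring numbers of
graph powers}, arXiv:1907.10962.

\bibitem{wegner} G. Wegner, \textit{Graphs with given diameter and a coloring
problem}, technical report, University of Dortmund (1977).

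\bibitem{yang} D. Yang, \textit{Coloring games on squares of graphs}, Discrete
Math. \textbf{312} (2012), 1400--1406.

\bibitem{zhu} X. Zhu, \textit{The game coloring number of planar graphs},
J. Combin. Theory Ser. B \textbf{75} (1999), 245--258.

\bibitem{wegnerlarge} \textit{A proof of Wegner's conjecture for sufficiently
large maximum degree}, preprint (2026), arXiv:2612.15150.

\end{thebibliography}
\end{document}
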